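\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\ck}{\mathcal K}
\newcommand{\cg}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ud}{\underline{\mathbf d}}
\newcommand{\uc}{\underline{\mathbf c}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\title{Knuth relations and MV-cycles via chains of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract: } Gaussent, Littelmann and Nguyen attached a Mirkovi\'c-Vilonen cycle to every gallery of type $A$ and showed that it is a complete invariant of the Knuth class. We give a short proof of their theorem by linear algebra. A point of the cell of a gallery is a chain of lattices, and multiplication by $t$ maps each quotient of the chain to the preceding one. The image of this map performs Schensted's bumping, and its generic surjectivity is the condition defining semistandard tableaux.

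\section{Introduction}

The weight multiplicities of an irreducible representation of $GL_n(\bc)$ count semistandard Young tableaux. By the work of Mirkovi\'c and Vilonen \cite{MV}, they also count certain subvarieties of the affine Gra\ss mann variety, the MV-cycles. Tableaux are normal forms for words modulo the Knuth relations \cite{Kn}, so one expects an arbitrary word to define an MV-cycle too.

Gaussent, Littelmann and Nguyen \cite{GLN} confirmed this for all \emph{galleries}, that is, finite sequences of columns with entries in $\{1,\ldots,n\}$. A gallery $\gamma$ determines a Bia{\l}ynicki-Birula cell $C_\gamma$ in a Bott-Samelson variety, which maps to the affine Gra\ss mann variety by a morphism $\pi$. Put $Z_\gamma=\overline{\pi(C_\gamma)}$. The purpose of this article is to give an elementary proof of their result (see Theorem~\ref{main}):

\begin{thmintro}
a) $Z_\gamma$ is an MV-cycle in the Schubert variety $X_\nu$, where $\nu$ is the shape of the semistandard tableau Knuth equivalent to $\gamma$.

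b) Two galleries $\gamma,\gamma'$ are Knuth equivalent if and only if $Z_\gamma=Z_{\gamma'}$.
\end{thmintro}

Here the group is $GL_n$. For $PSL_n$, which is the setting of \cite{GLN}, part b) needs the additional relation $12\cdots n=\emptyset$, as Torres \cite{To} pointed out. We prove this version as well.

The proof in \cite{GLN} writes $\pi(C_\gamma)$ as a product of affine root subgroups and checks the Knuth relations case by case with commutator formulas. For tableaux it then invokes the theory of Lakshmibai-Seshadri galleries \cite{GL}. Xiao and Zhu \cite{XZ} and Baumann, Gaussent and Littelmann \cite{BGL} later obtained versions for all reductive groups, which draw on the path model and on the general theory of MV-cycles.

We replace both halves of the original proof by one observation. The points of $C_\gamma$ are chains of lattices $L_0\subset L_1\subset\cdots\subset L_r$ in $\bc((t))^n$. In the natural coordinates on the cell, the map
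$$
t:L_{j+1}/L_j\longrightarrow L_j/L_{j-1}
$$
is a submatrix of a lower triangular matrix, whose rows and columns are selected by two consecutive columns of $\gamma$. If $\gamma$ is a column followed by a letter, then replacing $L_1$ by $tL_2+L_0$ carries out one step of column insertion. This yields all the Knuth relations at once. If the column lengths increase weakly, then all these maps are generically surjective exactly when $\gamma$ is a tableau. This yields the MV-cycles. Apart from standard facts on lattices and on morphisms of varieties, we only use that every Knuth class contains a tableau. In particular we need no crystals, no geometric Satake equivalence and no dimension estimates from \cite{MV}.

Several ingredients have earlier sources. The cell decomposition in Lemma~\ref{cell} goes back to Ng\^o and Polo \cite{NP} and to \cite{GL}. Proposition~\ref{tableaux} is the type $A$ case of a theorem of \cite{GL}. We keep their plan of intersecting the cells with the open orbit, and carry it out directly. The idea of reading tableau algorithms off the generic behaviour of a nilpotent operator is due to Steinberg \cite{St} and was developed by van Leeuwen \cite{vL}. Other descriptions of type $A$ MV-cycles by lattices and Jordan types are given in \cite{AK,Dr}. What we believe to be new is the proof of Proposition~\ref{bump}, and the reduction of the whole theorem to Lemma~\ref{mult}.

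\section{Words, galleries and tableaux}

Let $\bA=\{1,\ldots,n\}$ and let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\bz^n$. A \emph{column} is a non-empty subset $I\subset\bA$. We set $\epsilon_I=\sum_{i\in I}\epsilon_i$ and $\omega_d=\epsilon_1+\cdots+\epsilon_d$, and we identify a letter $a$ with the column $\{a\}$.

\begin{defn}
A \emph{gallery} is a sequence $\gamma=(I_1,\ldots,I_r)$ of columns. Its \emph{type} is $\ud=(|I_1|,\ldots,|I_r|)$, its \emph{vertices} are $\mu_j=\epsilon_{I_1}+\cdots+\epsilon_{I_j}$ for $0\le j\le r$, and its \emph{weight} is $\mu_r$. The word $w_\gamma$ lists the entries of $I_1$ in increasing order, then those of $I_2$, and so on. Its length is denoted by $|\gamma|$.
\end{defn}

Words are galleries of type $(1,\ldots,1)$, and concatenation is written as a product. \emph{Knuth equivalence} $\sim_K$ is the congruence on words generated by
\begin{equation}\label{knuth}
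xzy\sim_K zxy\quad(x<y\le z),\qquad yzx\sim_K yxz\quad(x\le y<z).
\end{equation}
For galleries, $\gamma\sim_K\gamma'$ means $w_\gamma\sim_K w_{\gamma'}$.

\begin{defn}
For columns $I=\{a_1<\cdots<a_d\}$ and $J=\{b_1<\cdots<b_e\}$, write $I\succeq J$ if $d\le e$ and $a_k\ge b_k$ for all $k\le d$. A gallery $\T=(I_1,\ldots,I_s)$ is a \emph{tableau} if $I_1\succeq\cdots\succeq I_s$. Its \emph{shape} is the partition $\sum_j\omega_{|I_j|}$.
\end{defn}

Drawing the columns from right to left gives the usual semistandard Young tableaux. These are the conventions of \cite{GLN}. Our words are the mirror images of the column words of \cite{Ful}.

\begin{thm}[{\cite{Kn}, \cite[Chapter 2]{Ful}}]\label{section}
Every gallery is Knuth equivalent to a unique tableau.
\end{thm}

Only the existence, which is given by Schensted insertion, enters the proofs.

\section{Lattices and the affine Gra\ss mann variety}

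Let $\co=\bc[[t]]$ and $\ck=\bc((t))$, and let $e_1,\ldots,e_n$ be the standard basis of $\ck^n$. The affine Gra\ss mann variety $\cg=GL_n(\ck)/GL_n(\co)$ is the set of $\co$-lattices in $\ck^n$, with base point $L_0=\co^n$. The lattices between $L_0$ and $t^{-N}L_0$ form a projective variety, and all our closures are taken in such a variety. For $\mu=(m_1,\ldots,m_n)\in\bz^n$ put $t^{\mu}=\operatorname{diag}(t^{m_1},\ldots,t^{m_n})$ and $\Lambda_\mu=t^{-\mu}L_0$.

Let $U^-$ be the group of lower unitriangular matrices. By the Iwasawa decomposition, a lattice $L$ lies in exactly one orbit $S_\mu=U^-(\ck)\Lambda_\mu$. We call $\mu$ the \emph{weight} $\wt L$. Diagonal matrices normalize $U^-(\ck)$, so
\begin{equation}\label{add}
\wt(gL)=\mu+\wt L\qquad\text{for }g\in U^-(\ck)\,t^{-\mu}.
\end{equation}
If $\eta$ is a regular anti-dominant one parameter subgroup of the diagonal torus, then conjugation by $\eta(\xi)$ contracts $U^-(\ck)$ as $\xi\to0$. Hence $\lim_{\xi\to0}\eta(\xi)L=\Lambda_{\wt L}$.

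Let $\nu=\omega_{c_1}+\cdots+\omega_{c_s}$ be a partition, where $1\le c_1\le\cdots\le c_s\le n$. By the theory of elementary divisors, the orbit $\cg^\nu=GL_n(\co)\Lambda_\nu=SL_n(\co)\Lambda_\nu$ consists of the lattices $L\supset L_0$ for which $t$ has Jordan type $\nu$ on $L/L_0$. Explicitly, the condition is
\begin{equation}\label{jordan}
\dim\,(t^{s-j}L+L_0)/L_0=c_1+\cdots+c_j\qquad(0\le j\le s).
\end{equation}
The closure of $\cg^\nu$ is the Schubert variety $X_\nu$.

\begin{defn}
An \emph{MV-cycle} of weight $\mu$ in $X_\nu$ is the closure of an irreducible component of $\cg^\nu\cap S_\mu$.
\end{defn}

The affine Gra\ss mann variety $\cg'$ of $PSL_n$ is the quotient of $\cg$ by the homotheties $L\mapsto t^kL$. For each integer $m$, the lattices whose weight has coordinate sum $m$ form a connected component of $\cg$. It maps isomorphically onto a component of $\cg'$ (as reduced ind-varieties), and this identifies the orbits, Schubert varieties and MV-cycles on the two sides.

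\section{Galleries and chains of lattices}

For a type $\ud=(d_1,\ldots,d_r)$ consider the variety of chains
$$
\Sigma_{\ud}=\{L_0\subset L_1\subset\cdots\subset L_r\mid tL_j\subset L_{j-1},\ \dim L_j/L_{j-1}=d_j\},
$$
and the map $\pi:\Sigma_{\ud}\to\cg$ that sends a chain to $L_r$. The variety $\Sigma_{\ud}$ is a tower of Grassmann bundles. For a gallery $\gamma$ of type $\ud$ with vertices $\mu_0,\ldots,\mu_r$ we set
$$
C_\gamma=\{L_\bullet\in\Sigma_{\ud}\mid \wt L_j=\mu_j\text{ for all }j\},\qquad Z_\gamma=\overline{\pi(C_\gamma)}.
$$

\begin{rem}
These are the objects of \cite{GLN}. The Bott-Samelson variety is defined there as $P_0\times_{Q_0}P_1\times_{Q_1}\cdots\times_{Q_{r-1}}P_r/P_r$, where $P_j\subset SL_n(\ck)$ is the stabilizer of $\Lambda_{\mu_j}$ and $Q_j=P_j\cap P_{j+1}$. The quotient $P_j/Q_j$ is the Grassmannian of $d_{j+1}$-planes in $t^{-1}\Lambda_{\mu_j}/\Lambda_{\mu_j}$. Therefore $[p_0,\ldots,p_r]\mapsto(p_0\cdots p_{j-1}\Lambda_{\mu_j})_j$ is an equivariant isomorphism onto $\Sigma_{\ud}$, compatible with the maps to $\cg'$. It sends the fixed point labelled $\gamma$ to $(\Lambda_{\mu_j})_j$. Since $\lim\eta(\xi)L=\Lambda_{\wt L}$, the Bia{\l}ynicki-Birula cell of this point is $C_\gamma$.
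\end{rem}

\section{Main Theorem}

Let $\gamma$ be a gallery of type $\ud$ and weight $\mu$. Put $\lambda=\sum_j\omega_{d_j}$, and let $\nu$ be the shape of the tableau Knuth equivalent to $\gamma$. Denote by $Z'_\gamma$ the image of $Z_\gamma$ in $\cg'$, and by $\Delta$ the full column $\{1,\ldots,n\}$.

\begin{thm}\label{main}
\begin{itemize}
\item[{\it a)}] We have $X_\nu\subseteq X_\lambda$, and $Z_\gamma$ is an MV-cycle of weight $\mu$ in $X_\nu$. The same holds for $Z'_\gamma$ in $\cg'$.
\item[{\it b)}] For a gallery $\gamma'$ of any type, $Z_\gamma=Z_{\gamma'}$ if and only if $\gamma\sim_K\gamma'$.
\item[{\it c)}] Suppose $|\gamma|\ge|\gamma'|$. Then $Z'_\gamma=Z'_{\gamma'}$ if and only if $\gamma\sim_K\gamma'\Delta^k$ for some $k\ge0$.
\end{itemize}
\end{thm}

\begin{coro}
If $|\gamma|=|\gamma'|$, then $Z'_\gamma=Z'_{\gamma'}$ if and only if $\gamma\sim_K\gamma'$. This applies in particular to two words of the same length.
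\end{coro}

\begin{rem}
In \cite[Theorem 2]{GLN}, the equivalence b) is stated in $\cg'$. The galleries $\Delta$ and $\Delta^2$ are not Knuth equivalent, yet both give the base point of $\cg'$. So the statement has to be read either in $\cg$, as in b), or with the correction of \cite{To}, as in c).
\end{rem}

The theorem is proved in Section~\ref{final}, after three lemmas and two propositions.

\section{The cell $C_\gamma$}

For a column $I$, let $\bc^I$ be the span of the $e_i$ with $i\in I$. Let $U_I\subset U^-(\bc)$ be the affine space of matrices whose entry $(a,b)$, for $a>b$, is zero unless $b\in I$ and $a\notin I$. It has dimension $\sum_{b\in I}(n-b)-\binom{|I|}{2}$.

By the reduced column echelon form, each non-zero subspace of $\bc^n$ equals $u\bc^I$ for exactly one column $I$ and one $u\in U_I$. Here $I$ is the set of positions at which a vector of the subspace can have its first non-zero coordinate. Thus each lattice $L$ with $L_0\subsetneq L\subset t^{-1}L_0$ is uniquely of the form
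\begin{equation}\label{step}
L=L_0+t^{-1}u\,\bc^I=u\,t^{-\epsilon_I}L_0,\qquad u\in U_I,
\end{equation}
and its weight is $\epsilon_I$. For $\gamma=(I_1,\ldots,I_r)$ put $U_\gamma=U_{I_1}\times\cdots\times U_{I_r}$. For $(u_1,\ldots,u_r)\in U_\gamma$ put $g_0=1$ and
$$
g_j=u_1t^{-\epsilon_{I_1}}\cdots u_jt^{-\epsilon_{I_j}}\in U^-(\ck)\,t^{-\mu_j}.
$$

\begin{lem}\label{cell}
$\Sigma_{\ud}$ is the disjoint union of the $C_\gamma$ with $\gamma$ of type $\ud$, and $(u_1,\ldots,u_r)\mapsto(g_jL_0)_j$ is a bijective morphism $U_\gamma\to C_\gamma$. In particular $C_\gamma$ is irreducible, and if $\gamma$ has weight $(m_1,\ldots,m_n)$, then
\begin{equation}\label{dim}
\dim C_\gamma=\sum_i(n-i)m_i-\sum_j\binom{d_j}{2}.
\end{equation}
\end{lem}

\begin{proof}
Given a chain with $L_{j-1}=g_{j-1}L_0$, apply \eqref{step} to $g_{j-1}^{-1}L_j$. This gives a unique pair $(I_j,u_j)$ with $L_j=g_jL_0$. By induction, chains correspond bijectively to pairs consisting of a gallery $\gamma$ of type $\ud$ and a point of $U_\gamma$. Since $\wt(g_jL_0)=\mu_j$, such a chain lies in $C_\gamma$ and in no other cell.
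\end{proof}

\begin{rem}\label{image}
This recovers the familiar equality $\pi(\Sigma_{\ud})=X_\lambda$. The cell with $I_j=\{1,\ldots,d_j\}$ has dimension $\sum_jd_j(n-d_j)$, so it is dense. Its vertices are dominant, hence $t^{-\mu_j}U^-(\bc)t^{\mu_j}\subset U^-(\co)$, and its image lies in $U^-(\co)\Lambda_\lambda\subset\cg^\lambda$. Finally, $\pi(\Sigma_{\ud})$ is closed and $GL_n(\co)$-stable.
\end{rem}

The next lemma allows us to check relations on short galleries.

\begin{lem}\label{concat}
If $Z_\beta=Z_{\beta'}$, then $Z_{\alpha\beta\delta}=Z_{\alpha\beta'\delta}$ for all (possibly empty) galleries $\alpha,\delta$.
\end{lem}

\begin{proof}
Write $g(u)$ for the full product $g_r$ attached to a point $u$. The constructible set $\pi(C_{\beta'})$ contains a dense open subset of $Z_\beta$. So there is a dense open $V\subset U_\beta$ with $g(v)L_0\in\pi(C_{\beta'})$ for all $v\in V$. In particular $\beta$ and $\beta'$ have the same weight.

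Let $(u,v,w)\in U_\alpha\times V\times U_\delta$. Join three chains end to end: the chain of $u$, the translate by $g(u)$ of a chain in $C_{\beta'}$ ending at $g(v)L_0$, and the translate by $g(u)g(v)$ of the chain of $w$. By \eqref{add} the result lies in $C_{\alpha\beta'\delta}$, and it ends at $g(u)g(v)g(w)L_0$. Thus $\pi$ maps a dense subset of $C_{\alpha\beta\delta}$ into $Z_{\alpha\beta'\delta}$. This gives one inclusion, and the other follows by symmetry.
\end{proof}

For a chain $L_\bullet$ and $1\le j<r$, let $\tau_j:L_{j+1}/L_j\to L_j/L_{j-1}$ be multiplication by $t$.

\begin{lem}\label{mult}
For the chain with coordinates $(u_1,\ldots,u_r)\in U_\gamma$, the vectors $g_je_a$ with $a\in I_j$ give a basis of $L_j/L_{j-1}$. In these bases, $\tau_j$ is the submatrix of $u_{j+1}$ with rows $I_j$ and columns $I_{j+1}$.
\end{lem}

\begin{proof}
We have $L_j=g_jL_0$ and $L_{j-1}=g_{j-1}u_jL_0=g_jt^{\epsilon_{I_j}}L_0$. This gives the basis, and shows that $g_je_a\in L_{j-1}$ for $a\notin I_j$. For $b\in I_{j+1}$ we get
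\[
t\,g_{j+1}e_b=g_ju_{j+1}e_b\equiv\sum_{a\in I_j}(u_{j+1})_{ab}\,g_je_a\pmod{L_{j-1}}.\qedhere
\]
\end{proof}

\section{Inserting a letter into a column}

The two cases below are those of Schensted's column insertion.

\begin{prop}\label{bump}
Let $I$ be a column and $a$ a letter.
\begin{itemize}
\item[{\it i)}] If $a>\max I$, then $Z_{(I,a)}=Z_{(I\cup\{a\})}$.
\item[{\it ii)}] Otherwise, let $p$ be the smallest element of $I$ with $p\ge a$, and let $J=(I\setminus\{p\})\cup\{a\}$. Then $Z_{(I,a)}=Z_{(p,J)}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L_0\subset L_1\subset L_2$ be the chain in $C_{(I,a)}$ with coordinates $(u,v)$, and put $M=tL_2+L_0$. Then $M\subset L_1$, and $M/L_0$ is the image of $\tau_1$. By Lemma~\ref{mult},
$$
M=L_0+\bc\,t^{-1}f,\qquad\text{where}\quad f=\sum_{i\in I,\ i\ge a}v_{ia}\,ue_i.
$$

{\it i)} Here $f=0$. So $L_2\subset t^{-1}L_0$, and $L_0\subset L_2$ is a chain in $C_{(I\cup\{a\})}$. Conversely, by \eqref{step} every chain in $C_{(I\cup\{a\})}$ ends at a lattice $L_0+t^{-1}u'\bc^{I\cup\{a\}}$ with $u'\in U^-(\bc)$. Inserting $L_0+t^{-1}u'\bc^I$ refines it to a chain in $C_{(I,a)}$.

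{\it ii)} Restrict to the dense open set where $v_{pa}\ne0$. (If $p=a$, this is the whole cell.) The first non-zero coordinate of $f$ is then in position $p$, so $\wt M=\epsilon_p$. Moreover $tM\subset L_0$, $tL_2\subset M$ and $\wt L_2=\epsilon_p+\epsilon_J$. Hence $L_0\subset M\subset L_2$ is a chain in $C_{(p,J)}$, which proves $Z_{(I,a)}\subseteq Z_{(p,J)}$.

On the same open set we have $L_1\subset L_2\cap t^{-1}L_0\subsetneq L_2$. As $L_1$ has codimension one in $L_2$, it equals $L_2\cap t^{-1}L_0$, so $\pi$ is injective there. By \eqref{dim},
$$
\dim Z_{(I,a)}=\dim C_{(I,a)}=\dim C_{(p,J)}\ge\dim Z_{(p,J)}.
$$
Both varieties are irreducible, so they are equal.
\end{proof}

\begin{exam}
Take $n=3$, $I=\{1,3\}$ and $a=2$. The cell has two coordinates $x=u_{21}$ and $y=v_{32}$, and
$$
L_1=L_0+t^{-1}\langle e_1+xe_2,\ e_3\rangle,\qquad L_2=L_1+\bc\,(t^{-1}e_2+y\,t^{-2}e_3).
$$
For $y\neq0$ we find $M=L_0+\bc\,t^{-1}e_3$. The letter $3$ is bumped, in accordance with $132\sim_K312$.
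\end{exam}

\section{Tableaux and MV-cycles}

\begin{prop}\label{tableaux}
The MV-cycles of weight $\mu$ in $X_\nu$ are the varieties $Z_\T$, where $\T$ runs over the tableaux of shape $\nu$ and weight $\mu$. Distinct tableaux, of the same shape or not, give distinct varieties.
\end{prop}

\begin{proof}
Write $\nu=\omega_{c_1}+\cdots+\omega_{c_s}$ with $c_1\le\cdots\le c_s$, and put $\uc=(c_1,\ldots,c_s)$.

\smallskip
\emph{Chains over the open orbit.} Any chain in $\Sigma_{\uc}$ satisfies $t^{s-j}L_s+L_0\subset L_j$. By \eqref{jordan}, $L_s\in\cg^\nu$ if and only if equality holds for all $j$. It follows that each $L\in\cg^\nu$ is the end of exactly one chain, namely $L_j=t^{s-j}L+L_0$.

These equalities amount to $L_j=tL_{j+1}+L_0$ for $1\le j<s$. They hold if and only if all $\tau_j$ are surjective. Indeed, necessity is clear. Conversely, if $L_j=tL_{j+1}+L_{j-1}$ and, by induction, $L_{j-1}=tL_j+L_0$, then $L_j=tL_{j+1}+L_0$. Hence, for a gallery $\gamma=(I_1,\ldots,I_s)$ of type $\uc$,
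$$
C_\gamma^\circ:=C_\gamma\cap\pi^{-1}(\cg^\nu)
$$
is the open subset of $C_\gamma$ on which all $\tau_j$ are surjective.

\smallskip
\emph{The set $C^\circ_\gamma$ is non-empty if and only if $\gamma$ is a tableau.} By Lemma~\ref{mult}, the condition on $\tau_j$ involves only $u_{j+1}$. So let $I=\{a_1<\cdots<a_d\}$ and $J=\{b_1<\cdots<b_e\}$ with $d\le e$. We must show that $I\succeq J$ if and only if some $u\in U_J$ has an $(I,J)$-submatrix of rank $d$.

If $a_k<b_k$ for some $k$, then the first $k$ rows of the submatrix are supported in its first $k-1$ columns, so its rank is less than $d$. Suppose instead that $I\succeq J$. For $\xi\in\bc\setminus\{-1\}$, consider the vectors
$$
e_{b_k}+\xi e_{a_k}\quad(k\le d),\qquad e_{b_k}\quad(d<k\le e).
$$
Their first non-zero coordinates are in positions $b_1,\ldots,b_e$, so they span a subspace $u\bc^J$ with $u\in U_J$. The $I$-coordinates of the first $d$ vectors form a matrix $A+\xi\cdot\mathrm{Id}$ with $A$ independent of $\xi$. For general $\xi$ it is invertible. Then $u\bc^J$ projects onto $\bc^I$, that is, the submatrix has rank $d$.

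\smallskip
\emph{Conclusion.} By Lemma~\ref{cell} and the two steps above,
$$
\cg^\nu\cap S_\mu=\bigsqcup_\T\pi(C^\circ_\T),
$$
where $\T$ runs over the tableaux of shape $\nu$ and weight $\mu$. Each piece is constructible and dense in the irreducible variety $Z_\T$. Since $\pi$ is injective on $C_\T^\circ$, formula \eqref{dim} shows that all these $Z_\T$ have the same dimension. They are therefore the irreducible components of $\overline{\cg^\nu\cap S_\mu}$, that is, the MV-cycles.

Finally, let $\T,\T'$ be any tableaux with $Z_\T=Z_{\T'}$. The dense constructible subsets $\pi(C^\circ_\T)$ and $\pi(C^\circ_{\T'})$ then have a point $L$ in common. The Jordan type of $L/L_0$ determines the shape, and the weights of the lattices $t^kL+L_0$ determine the columns. So $\T=\T'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

Write $\gamma\approx\gamma'$ if $Z_\gamma=Z_{\gamma'}$. By Lemma~\ref{concat} this relation is compatible with concatenation. Repeated use of Proposition~\ref{bump}~{\it i)} gives $\gamma\approx w_\gamma$ for every gallery. With Proposition~\ref{bump}~{\it ii)} we obtain
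$$
\begin{array}{ll}
xzy\approx(\{x,z\},y)\approx(z,\{x,y\})\approx zxy&\text{for }x<y\le z,\\[3pt]
yzx\approx(\{y,z\},x)\approx(y,\{x,z\})\approx yxz&\text{for }x\le y<z.
\end{array}
$$
These are the relations \eqref{knuth}. Hence $\gamma\sim_K\gamma'$ implies $Z_\gamma=Z_{\gamma'}$.

{\it a)} Let $\T$ be a tableau with $\T\sim_K\gamma$. It has shape $\nu$ and weight $\mu$, so $Z_\gamma=Z_\T$ is an MV-cycle of weight $\mu$ in $X_\nu$ by Proposition~\ref{tableaux}. It meets $\cg^\nu$ and lies in $X_\lambda$ (Remark~\ref{image}), whence $X_\nu\subseteq X_\lambda$. The assertions pass to $\cg'$, since the component of $\cg$ containing $X_\lambda$ maps isomorphically onto a component of $\cg'$.

{\it b)} It remains to prove the ``only if'' part. Suppose $Z_\gamma=Z_{\gamma'}$, and choose tableaux $\T\sim_K\gamma$ and $\T'\sim_K\gamma'$. Then $Z_\T=Z_{\T'}$, so $\T=\T'$ by Proposition~\ref{tableaux}, and $\gamma\sim_K\gamma'$.

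{\it c)} The weights of the lattices in $Z_\gamma$ have coordinate sum $|\gamma|$, and multiplication by $t^{-1}$ raises this sum by $n$. So $Z'_\gamma=Z'_{\gamma'}$ if and only if $Z_\gamma=t^{-k}Z_{\gamma'}$ for some $k\ge0$. A step of dimension $n$ in a chain necessarily goes from $L$ to $t^{-1}L$, so $t^{-k}Z_{\gamma'}=Z_{\gamma'\Delta^k}$. Now apply {\it b)}.\qed

\end{document}
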